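\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{re}{Remark}[section]

\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Diophantine approximation with sums of two squares]{Diophantine approximation with sums of two squares beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be irrational and let $Q$ be a positive definite integral binary quadratic form. We prove that infinitely many integers $n$ represented by $Q$ satisfy
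\[\|n\alpha\|<n^{-1/2}\exp\big(-c(\log\log n)^2\big),\]
where $c>0$ depends only on $Q$. The best bound previously known for every irrational $\alpha$, even for sums of two squares, was $n^{-1/2+\varepsilon}$, which comes from a 1972 theorem of Cook. The proof combines a mean square estimate for lattice sums, a determinant argument of Hille, and the transfer of small primes between complementary divisors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and previous results}
Write $\|x\|$ for the distance between $x$ and the nearest integer. By Dirichlet's theorem, the inequality $\|n\alpha\|<n^{-1}$ has infinitely many solutions for each irrational $\alpha$. Much less is known when $n$ has to lie in a prescribed set. For instance, Matom\"aki \cite{Mat} obtained $\|n\alpha\|<n^{-1/3+\varepsilon}$ for primes, Zaharescu \cite{Zah} obtained the same bound for squares, and Heath-Brown \cite{HB} obtained $\|n\alpha\|<n^{-2/3+\varepsilon}$ for squarefree numbers.

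Our subject is the set of sums of two squares and, more generally, the set of values of a positive definite binary quadratic form. A theorem of Danicic \cite{Dan} gives the exponent $1/3-\varepsilon$ here. Cook \cite{Cook} proved that, for every $N\geq1$, there are integers $x,y$ with $0<\max(|x|,|y|)\leq N$ and
\begin{align}\label{eq:cook}
\|\alpha(x^2+y^2)\|\ll_\varepsilon N^{-1+\varepsilon}.
\end{align}
Hence infinitely many sums of two squares satisfy
\begin{align}\label{eq:half}
\|n\alpha\|<n^{-1/2+\varepsilon}.
\end{align}
This was also stated by Balog and Perelli \cite{BP}. Baier and Rahaman \cite{BR1} deduced \eqref{eq:half} for every positive definite binary form from Cook's work. In \cite{BR2} they proved an asymptotic formula for a weighted count of solutions in sums of two squares, for every exponent below $1/2$.

There are two reasons to regard $n^{-1/2}$ as a barrier. First, \eqref{eq:cook} is uniform in $\alpha$, and as such it is sharp up to the factor $N^\varepsilon$: take $\alpha=1/p$ and $N=p-1$ for a prime $p\equiv3\pmod 4$. Secondly, sums of two squares of size $X$ are detected through their divisors up to $X^{1/2}$. Below the barrier we must work in a set with fewer than $X^{1/2}$ elements, so most of the relevant moduli divide no element at all.

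The same critical scale occurs for the pair correlation of $\alpha n^2$ modulo one; see Marklof and Str\"ombergsson \cite{MS}. Very recently, Hille \cite{Hil} settled that problem for $\alpha$ of irrationality exponent less than $3$, by proving an equidistribution theorem for points on horocycles at exactly this scale.

\subsection{Main result}
We pass the barrier, for every irrational $\alpha$, by a factor that exceeds every power of $\log n$.

\begin{thmm}\label{thm:main}
Let $Q$ be a positive definite integral binary quadratic form. There is a constant $c=c(Q)>0$ such that, for every irrational $\alpha$, infinitely many positive integers $n$ represented by $Q$ satisfy
\[\|n\alpha\|<n^{-1/2}\exp\big(-c(\log\log n)^2\big).\]
\end{thmm}

\begin{re}
We do not obtain a fixed exponent larger than $1/2$, although every exponent below $1$ should be admissible. The size of our saving reflects the fact that a typical integer near $n$ has about $\log\log n$ prime factors. We gain a power of $\log n$ from each of a positive proportion of them.
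\end{re}

The proof has two main steps. The first is a Type II estimate for moduli that exceed the size of our set but have many prime factors. It rests on an idea of Hille \cite[Sections 4--5]{Hil}, in the spirit of Gallagher's larger sieve \cite{Gal}: one fixes all residues modulo a set of small primes, and then counts coincidences modulo a larger prime by means of a determinant. Hille averages over one small prime, uses bounds for Hecke operators, and saves a small power of the logarithm. We average over products of many small primes, and replace the spectral input by an elementary mean square estimate.

The second step concerns the moduli that have no such factorisation, for example the primes. Their density is only a negative power of the logarithm, so they cannot be discarded. We control them by moving a small prime from a divisor to the complementary divisor, or in the opposite direction.

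\subsection{Notation}
\begin{itemize}
\item The symbols $O$, $\ll$ and $\asymp$ have their usual meaning. Implied constants may depend on $Q$, on the character $\chi$, and on fixed smooth weights.
\item We write $m\sim M$ for $M<m\leq 2M$. The letter $p$ always denotes a prime.
\item $\tau(n)$ counts the divisors of $n$, $\omega(n)$ counts its distinct prime factors, and $\varphi$ is Euler's function.
\item For a lattice $\Gamma\subset\R^2$, $\lambda(\Gamma)$ is the length of a shortest non-zero vector, and $n_\Gamma(\rho):=\#\{\bx\in\Gamma\colon 0<|\bx|\leq\rho\}$. For a matrix $G$, $|G|$ is the operator norm.
\item Linear forms are binary and have integer coefficients. A form is \emph{primitive modulo $s$} if no prime factor of $s$ divides both coefficients.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:setup} derives Theorem \ref{thm:main} from an asymptotic formula, Theorem \ref{thm:count}. Section \ref{sec:prelim} contains auxiliary lemmas, and Section \ref{sec:mean} the mean square estimate. Sections \ref{sec:I} and \ref{sec:II} treat the Type I and Type II sums, and Section \ref{sec:rigid} treats the remaining divisors. The proof of Theorem \ref{thm:count} is assembled in Section \ref{sec:end}.

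\section{Set-up and proof of Theorem \ref{thm:main}}\label{sec:setup}

Fix a real primitive Dirichlet character $\chi$ of conductor $q_0>1$, and put $r_\chi(n):=\sum_{d\mid n}\chi(d)$. Fix also a smooth function $W\colon\R^2\to[0,1]$ supported in $[1,2]\times[0,1]$, with $I:=\int W>0$.

Let $1\leq b<q$ be coprime integers, with $q$ sufficiently large, and define
\[\ell(\ba):=qu+bv\qquad\text{for }\ba=(u,v).\]
Let $V$, $R$, $X$ satisfy
\begin{align}\label{eq:VRX}
1\leq V\leq\exp\big(10^{-6}(\log\log q)^2\big),\qquad R=(q/V^2)^{1/3},\qquad X=qR.
\end{align}
Then
\[R^2=\sqrt X/V,\qquad R=X^{1/4+o(1)},\qquad q=X^{3/4+o(1)}.\]
Whenever $W(\ba/R)\neq0$, we have $0<|\ba|\leq3R$ and $X\leq\ell(\ba)\leq3X$.

\begin{thmm}\label{thm:count}
Uniformly in $q$, $b$ and $V$ as above,
\[\sum_{\ba\in\Z^2}W(\ba/R)\,r_\chi(\ell(\ba))=L(1,\chi)IR^2+O\bigg(R^2\,\frac{\log V+\log\log q}{(\log\log q)^2}\bigg).\]
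\end{thmm}

For comparison, the corresponding formula in \cite{BR2} requires $R=q^\beta$ with a fixed $\beta>1/3$.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:count}]
Write $Q=a_1x^2+a_2xy+a_3y^2$ and $\vartheta=(a_2+\sqrt{a_2^2-4a_1a_3})/2$. Let $\mathcal O$ be the ring of integers of $\mathbb Q(\vartheta)$ and let $\chi$ be the character of this field. Then $r_\chi(n)$ counts the ideals of norm $n$, and $L(1,\chi)>0$.

There are reduced fractions $h/q$ with $q$ arbitrarily large and $|\alpha-h/q|\leq q^{-2}$. Choose $b$ with $bh\equiv1\pmod q$, and take $V=\exp(c_1(\log\log q)^2)$. If $c_1>0$ is small in terms of $\chi$, the sum in Theorem \ref{thm:count} is positive for large $q$. So some $n=qu+bv\in[X,3X]$ with $0\leq v\leq R$ is the norm of an ideal $\mathfrak a$. Since $hn\equiv v\pmod q$,
\[\|n\alpha\|\leq\frac Rq+\frac{3X}{q^2}=\frac{4}{V\sqrt X}.\]

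Choose an integral ideal $\mathfrak b$, from a fixed set of class representatives, such that $\mathfrak{ab}=(\beta)$ is principal. Let $j$ be the index of $a_1\Z+\vartheta\Z$ in $\mathcal O$. Then $a_1j\beta=a_1x+\vartheta y$ for some $x,y\in\Z$. Taking norms gives
\[n':=Q(x,y)=a_1j^2N(\mathfrak b)\,n.\]
Thus $n'$ is a bounded multiple of $n$, so that $n'\asymp X$ and $\|n'\alpha\|\ll V^{-1}(n')^{-1/2}$. Letting $q\to\infty$ proves the theorem with $c=c_1/2$.
\end{proof}

For $d\geq1$, the lattice $\Lambda_d:=\{\ba\in\Z^2\colon d\mid\ell(\ba)\}$ has determinant $d$. We put
\[N_d:=\sum_{\ba\in\Lambda_d}W(\ba/R),\qquad E_d:=N_d-\frac{IR^2}{d}.\]
The sum in Theorem \ref{thm:count} equals $\sum_d\chi(d)N_d$.

\subsection{Proof sketch of Theorem \ref{thm:count}}
Write $\ell(\ba)=de$. If $d$ or $e$ is a little smaller than $R^2$, the geometry of numbers applies. There remains a window of divisors $d$ around $\sqrt X$, in which $N_d$ is usually zero.

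Most of these $d$ are \emph{flexible}: they factor as $d=mps$, where $p$ is a large prime and $s$ is a product of many smaller primes. We split the values of $s$ into large families, each built from few primes. The sum of $E_{mps}$ over a family is then essentially a periodic function of the linear form that $\ell$ induces on $\Lambda_{mp}$. This function has period $X^{o(1)}$ and is small in mean square. The determinant argument shows that the matrices passing from $\Lambda_m$ to $\Lambda_{mp}$ are spread out enough for the mean square to control our sum.

For the other divisors, which we call \emph{rigid}, an upper bound suffices. If $d$ has a prime factor $t$ of moderate size, then $d/t$ lies in the Type I range. If $e$ has one, then $dt$ lies just above the window. There we can evaluate both the sum over all divisors, by switching to the complementary divisor, and the sum over flexible divisors. Subtracting, we find that rigid divisors contribute little. If neither move is available, then $\ell(\ba)$ has no prime factor in a long interval, which is rare.

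\section{Preliminaries}\label{sec:prelim}

From now on we write
\begin{align}\label{eq:param}
\LL=\log X,\qquad y=V\LL^4,\qquad w=y^3,\qquad T=\exp\bigg(\frac{(\log\LL)^2}{20000}\bigg),\qquad z=\exp(\LL^{0.7}).
\end{align}
For large $q$ we have $w\leq T^{1/10}$ by \eqref{eq:VRX}. Also $\LL^C\leq T$ and $T^C\leq z$ for every fixed $C$. Note that $\sqrt X/y=R^2/\LL^4$.

\subsection{Lattice point estimates}
We recall that a planar lattice $\Gamma$ has a reduced basis with lengths $\lambda=\lambda(\Gamma)\leq\mu$, where $\lambda\mu\asymp\det\Gamma$ and $\lambda\leq2\sqrt{\det\Gamma}$.

\begin{lem}\label{lem:lattice}
Let $\Gamma\subset\R^2$ be a lattice, and let $\rho>0$ and $K\geq1$.
\begin{enumerate}
\item[(a)] We have $n_\Gamma(\rho)\ll\rho^2/\det\Gamma+\rho/\lambda(\Gamma)$.
\item[(b)] Let $f$ be supported in $|\bx|\leq\rho$, with $|f|\leq1$ and Lipschitz constant at most $K/\rho$. Then, for every $\bx_0\in\R^2$,
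\[\sum_{\bx\in\bx_0+\Gamma}f(\bx)=\frac1{\det\Gamma}\int f+O\bigg(1+\frac{K\rho}{\lambda(\Gamma)}\bigg).\]
The term $1$ may be omitted if $\bx_0=0$ and $f(0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The points of $\bx_0+\Gamma$ lie on parallel lines which are $\gg\mu$ apart, and have spacing $\lambda$ on each line. So the disc contains $O((1+\rho/\lambda)(1+\rho/\mu))$ of them. As $n_\Gamma(\rho)=0$ for $\rho<\lambda$, this gives (a). It also gives (b) when $\mu>\rho$, since the main term is then $O(\rho/\lambda)$. When $\mu\leq\rho$, compare each value of $f$ with the mean of $f$ over the adjacent fundamental cell. There are $O(\rho^2/\det\Gamma)$ relevant cells, and each gives an error $O(K\mu/\rho)$.
\end{proof}

\subsection{Mean values of arithmetic functions}
Let $J=\lfloor\LL\rfloor$. A prime $p\leq J$ divides $q+jb$ for at most $2J/p$ values $1\leq j\leq J$, and each $q+jb$ has $O(J)$ prime factors. By averaging, we can fix $1\leq j_0\leq J$ such that
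\begin{align}\label{eq:qprime}
q':=\ell(1,j_0)\qquad\text{satisfies}\qquad\sum_{p\mid q'}\frac1p\ll1.
\end{align}
Put
\[\kappa(m):=\tau(m)^2\prod_{p^\nu\parallel m}\min(3,p^{1/2000})^\nu.\]
We call $F\colon\mathbb N\to[0,\infty)$ \emph{admissible} if $F(1)=1$, and if $F(mn)\leq\kappa(m)F(n)$ whenever every prime factor of $(m,n)$ divides $q'$.

We have $\kappa(m)\leq12^{\Omega(m)}$, where $\Omega$ counts prime factors with multiplicity, and $\kappa(m)\ll m^{1/1000}$. The theorem of Nair and Tenenbaum \cite[Theorem 1]{NT}, for a single linear polynomial, therefore gives the following bound uniformly in admissible $F$. If $N$ is large, $u\geq1$ and $v$ are coprime integers with $u,|v|\leq N^{10}$, and $uj+v\neq0$ for $j\sim N$, then
\begin{align}\label{eq:NT}
\sum_{j\sim N}F(|uj+v|)\ll\frac{u}{\varphi(u)}\,\frac N{\log N}\sum_{m\leq N}\frac{F(m)}m.
\end{align}
We apply this along lines, as in \cite[Lemma 6.1]{Hil}.

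\begin{lem}\label{lem:NT}
If $F$ is admissible and $X^{1/8}\leq\rho\leq X^{1/3}$, then
\[\sum_{0<|\ba|\leq\rho}F(|\ell(\ba)|)\ll\frac{\rho^2}{\LL}\sum_{m\leq X}\frac{F(m)}m.\]
In particular,
\begin{align}\label{eq:tau}
\sum_{0<|\ba|\leq\rho}\tau(|\ell(\ba)|)\ll\rho^2\LL,\qquad\sum_{0<|\ba|\leq\rho}\tau(|\ell(\ba)|)^2\ll\rho^2\LL^3.
\end{align}
\end{lem}

\begin{proof}
Note that $\ell(\ba)\neq0$ for integer vectors with $0<|\ba|<q$. Put $\mathbf e=(1,j_0)$ and $N=\lfloor X^{1/9}\rfloor$. The multiples of $\mathbf e$ contribute $O(\rho X^{1/500})$, which is acceptable. The other points contribute at most
\[\frac1N\sum_{\substack{|\ba|\leq2\rho\\ \ba\notin\Z\mathbf e}}\ \sum_{j\sim N}F(|\ell(\ba)+jq'|).\]
We remove the factor $g=(\ell(\ba),q')$ from the argument of $F$ at the cost of $\kappa(g)$, and apply \eqref{eq:NT} with $u=q'/g$. By \eqref{eq:qprime}, $u/\varphi(u)\ll1$. Finally, Lemma \ref{lem:lattice}(a) and \eqref{eq:qprime} give
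\[\sum_{g\mid q'}\kappa(g)\,n_{\Lambda_g}(2\rho)\ll\rho^2\prod_{p\mid q'}\big(1+O(1/p)\big)+\rho X^{1/500}\ll\rho^2.\qedhere\]
\end{proof}

\subsection{Flexible and rigid integers}
Let $\mathcal Q$ be the set of primes in $(z,\exp(\LL^{0.8})]$, and $\mathcal P$ the set of primes in $(\exp(\LL^{0.85}),\exp(\LL^{0.95})]$. Put $k=\lfloor\LL^{0.1}\rfloor$. We divide $\mathcal Q$ into \emph{blocks} of consecutive primes, each with between $k$ and $2k$ members.

\begin{definition}
A positive integer $d$ is \emph{flexible} if it has a prime factor in $\mathcal P$, and if its largest divisor composed of primes of $\mathcal Q$ is a product of $r$ primes from $r$ different blocks, where
\begin{align}\label{eq:r}
\tfrac1{20}\log\LL\leq r\leq\log\LL.
\end{align}
Otherwise $d$ is \emph{rigid}. Prime factors not exceeding $z$ play no part in this definition.
\end{definition}

\begin{lem}\label{lem:density}
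Let $X^{1/3}\leq D\leq X$ and $w\leq U\leq z$. The number of rigid $d\leq D$ with no prime factor in $(w,U)$ is
\[\ll D\,\LL^{-1/100}\,\frac{\log w}{\log U}.\]
\end{lem}

\begin{proof}
By \cite[Theorem 01]{HT}, a multiplicative function with $0\leq f(p^\nu)\leq2$ satisfies
\[\sum_{d\leq D}f(d)\ll D\exp\bigg(\sum_{p\leq D}\frac{f(p)-1}p\bigg).\]
The sum of $1/p$ over either $\mathcal P$ or $\mathcal Q$ is $\frac1{10}\log\LL+O(1)$. Let $\omega_{\mathcal Q}(d)$ count the prime factors of $d$ in $\mathcal Q$. We take $f$ to be the indicator of having no prime factor in $(w,U)$, multiplied in turn by the indicator of having no prime factor in $\mathcal P$, by $2^{-\omega_{\mathcal Q}}$, and by $2^{\omega_{\mathcal Q}}$. This handles the $d$ with no prime factor in $\mathcal P$, with $\omega_{\mathcal Q}(d)<\frac1{20}\log\LL$, and with $\omega_{\mathcal Q}(d)>\log\LL$. The respective savings over $D\log w/\log U$ are
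\[\LL^{-1/10},\qquad\LL^{-(1-\log2)/20},\qquad\LL^{1/10-\log2}.\]
Any other rigid $d$ is divisible by $pp'$ for two primes $p\leq p'$ of the same block. There are $O(Dk/z)$ such $d\leq D$.
\end{proof}

Given $r$ different blocks, with $r$ as in \eqref{eq:r}, the associated \emph{family} $\cS$ is the set of products formed by taking one prime from each block. Let $S$ be its least element, and let $\Pi$ be the product of all the primes in the $r$ blocks. By the prime number theorem with its classical error term, two primes of the same block have ratio at most $1+1/\log z$. Since $k^r\leq\#\cS\leq(2k)^r$, we obtain
\begin{align}\label{eq:family}
\cS\subset[S,2S],\qquad z<S\leq\exp(\LL^{0.81}),\qquad T^{72}\leq\#\cS\leq z,\qquad\Pi\leq\exp(\LL^{0.91}).
\end{align}

\section{Estimates for averages of lattice sums}\label{sec:mean}

Fix a family $\cS$ and put $B=T^3\sqrt S$. Let $f\colon\R^2\to[0,1]$ satisfy
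\begin{align}\label{eq:f}
f(0)=0,\qquad f(\bx)=0\ \text{ for }|\bx|>B,\qquad|f(\bx)-f(\bx')|\leq\frac{T^6}B|\bx-\bx'|.
\end{align}
For $s\in\cS$ and a linear form $\xi$ that is primitive modulo $s$, define
\[D_s(\xi):=\sum_{\substack{\bx\in\Z^2\\ s\mid\xi(\bx)}}f(\bx)-\frac1s\int f.\]
For all other $\xi$, put $D_s(\xi):=0$. Given coefficients with $|\gamma(s)|\leq1$, let
\[Z_f(\xi):=\sum_{s\in\cS}\gamma(s)D_s(\xi).\]
Then $D_s(\xi)$ depends only on $\xi$ modulo $s$, and $Z_f(\xi)$ only on $\xi$ modulo $\Pi$. The next result gives square-root cancellation in $Z_f$ on average, up to a power of $T$.

\begin{prop}\label{prop:mean}
Let $\eta$ be a linear form with coprime coefficients, and let $P\geq\frac12\exp(\LL^{0.85})$. Let $\mathcal H$ be the set of integer $2\times2$ matrices whose entries are at most $T^3\sqrt P$ in absolute value. Then
\[\sum_{H\in\mathcal H}|Z_f(\eta\circ H)|^2\ll T^{31}P^2\,\#\cS.\]
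\end{prop}

\begin{proof}
Let $C(s,s')$ be the mean of $D_s(\xi)D_{s'}(\xi)$ over all linear forms $\xi$ modulo $ss'$. If $H$ is uniformly distributed modulo $ss'$, then so is $\eta\circ H$. As $D_s\ll B^2$, the mean of $D_s(\eta\circ H)D_{s'}(\eta\circ H)$ over $\mathcal H$ is
\[C(s,s')+O(B^4S^2P^{-1/2}).\]
By \eqref{eq:family}, these error terms sum to $O(1)$ over $s,s'\in\cS$. Since $\#\mathcal H\ll T^{12}P^2$, it is enough to prove that
\begin{align}\label{eq:Csum}
\sum_{s,s'\in\cS}|C(s,s')|\ll T^{19}\,\#\cS.
\end{align}

Write $g=(s,s')$, $s=gs_1$ and $s'=gs_1'$. The numbers $g,s_1,s_1'$ are pairwise coprime, so the reductions of $\xi$ to these three moduli are independent. Fix $\xi$ modulo $g$. We may suppose that it is primitive modulo $g$, since otherwise $D_s(\xi)=0$. Then
\[\Gamma:=\{\bx\in\Z^2\colon g\mid\xi(\bx)\}\]
has determinant $g$. Let $\overline{D}_s$ be the mean of $D_s(\xi)$ over $\xi$ modulo $s_1$.

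For $\bx\in\Z^2$, let $h$ be the greatest common divisor of $s_1$ and the coordinates of $\bx$. Consider the proportion of forms modulo $s_1$ that are primitive and vanish at $\bx$. It is at most $h/s_1$ in all cases, and it equals $s_1^{-1}\prod_{p\mid s_1}(1-1/p)$ when $h=1$. The proportion of primitive forms is $\prod_{p\mid s_1}(1-p^{-2})$. Also, $\bx\in\Gamma$ implies $\bx/h\in\Gamma$. Since $s_1$ has at most $r$ prime factors, all exceeding $z$, it follows that
\[s_1\overline D_s=\sum_{\bx\in\Gamma}f(\bx)-\frac1g\int f+O\bigg(\frac rz\Big(n_\Gamma(B)+\frac{B^2}g\Big)+\sum_{\substack{h\mid s_1\\h>1}}h\,n_\Gamma(B/h)\bigg).\]
Both parts of Lemma \ref{lem:lattice} now give
\begin{align}\label{eq:Dbar}
s_1\overline D_s\ll2^r\bigg(\frac{T^6B}{\lambda(\Gamma)}+\frac{B^2}{gz}\bigg).
\end{align}
The same bound holds for $s_1'\overline D_{s'}$.

It remains to average $\overline D_s\overline D_{s'}$ over $\xi$ modulo $g$. A proportion $(g,x_1,x_2)/g$ of the forms modulo $g$ vanish at $\bx=(x_1,x_2)$. Therefore
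\[\frac1{g^2}\sum_{\substack{\xi\bmod g\\ \text{primitive}}}\frac1{\lambda(\Gamma)^2}\leq\sum_{0<|\bx|\leq2\sqrt g}\frac{(g,x_1,x_2)}{g|\bx|^2}\ll\frac{\log 2g}g\sum_{h\mid g}\frac1h\ll\frac{\LL}g.\]
Combining this with \eqref{eq:Dbar} and $4^r\leq\LL^2$, we find that
\[C(s,s')\ll\frac{\LL^3}{ss'}\bigg(T^{12}B^2g+\frac{B^4}{z^2}\bigg)\ll T^{19}\bigg(\frac gS+\frac1{z^2}\bigg).\]
The terms with $s=s'$ contribute $O(T^{19}\#\cS)$ to \eqref{eq:Csum}. If $s\neq s'$, then $g\leq2S/z$. These terms contribute $O(T^{19}(\#\cS)^2/z)$, which is acceptable because $\#\cS\leq z$.
\end{proof}

\section{Type I sums}\label{sec:I}

The following shortest vector argument is familiar from the work of Daniel \cite{Dnl} on binary forms.

\begin{lem}\label{lem:short}
For $X^{1/3}\leq D\leq X^{1/2}$, we have $\sum_{d\leq D}\lambda(\Lambda_d)^{-1}\ll\sqrt D\,\LL$. In particular,
\begin{align}\label{eq:typeI}
\sum_{d\leq6\sqrt X/y}\bigg(1+\frac R{\lambda(\Lambda_d)}\bigg)\ll\frac{R^2}{\LL}.
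\end{align}
\end{lem}

\begin{proof}
A shortest vector $\ba$ of $\Lambda_d$ satisfies $|\ba|\leq2\sqrt D$ and $d\mid\ell(\ba)\neq0$. So the sum is at most
\[\sum_{0<|\ba|\leq2\sqrt D}\frac{\tau(|\ell(\ba)|)}{|\ba|}.\]
The terms with $|\ba|\leq X^{1/8}$ give $O(X^{1/7})$ by the divisor bound. For the rest we use \eqref{eq:tau} in dyadic ranges. The bound \eqref{eq:typeI} follows since $\sqrt X/y=R^2/\LL^4$.
\end{proof}

\begin{prop}\label{prop:I}
Let $\phi\colon(0,\infty)\to[0,1]$ be smooth, with $t\phi'(t)\ll1$, and suppose that $\phi(t)=0$ for $t\leq y\sqrt X/2$. Then:
\begin{enumerate}
\item[(a)] $\sum_{d\leq\sqrt X/y}|E_d|\ll R^2/\LL$;
\item[(b)] $\sum_d\chi(d)\phi(d)N_d\ll R^2/\LL$;
\item[(c)] $\sum_d\phi(d)E_d\ll R^2/\LL$, provided that also $\phi(t)=0$ for $t\geq T^2\sqrt X$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Lemma \ref{lem:lattice}(b) and \eqref{eq:typeI}.

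For (b), write $\ell(\ba)=de$ and $f_e(\ba)=W(\ba/R)\phi(\ell(\ba)/e)$. This function has Lipschitz constant $O(1/R)$, and vanishes identically unless $e\leq6\sqrt X/y$. Our sum equals
\[\sum_e\sum_{\ba\in\Lambda_e}\chi(\ell(\ba)/e)f_e(\ba).\]
The residue classes of $\ell(\ba)/e$ modulo $q_0$ correspond to the cosets of $\Lambda_{q_0e}$ in $\Lambda_e$. Apply Lemma \ref{lem:lattice}(b) to each coset. The main terms cancel, because $\chi$ has mean zero. Since $\lambda(\Lambda_{q_0e})\geq\lambda(\Lambda_e)$, the error terms are covered by \eqref{eq:typeI}.

The same argument without the character gives
\[\sum_d\phi(d)N_d=\int_{\R^2}W(\ba/R)\sum_{e\geq1}\frac{\phi(\ell(\ba)/e)}e\,d\ba+O(R^2/\LL).\]
In case (c), the functions $t\mapsto\phi(\ell(\ba)/t)/t$ and $t\mapsto\phi(t)/t$ have the same integral. Both are supported in $t\geq X^{1/3}$ and have derivative $O(t^{-2})$. So their sums over the positive integers differ by $O(X^{-1/3})$, and (c) follows.
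\end{proof}

\section{Type II sums}\label{sec:II}

\begin{prop}\label{prop:II}
Let $\Phi$ be smooth and supported in $[-2\log T,2\log T]$, with $\Phi,\Phi''\ll1$. Let $\theta$ be either $\chi$ or the constant function $1$. Then
\[\sum_{d\text{ flexible}}\theta(d)\,\Phi\Big(\log\frac d{\sqrt X}\Big)E_d\ll\frac{R^2}{\LL}.\]
\end{prop}

The proof takes up the rest of this section.

\subsection{Factorisation of the modulus}
A flexible $d$ can be written uniquely as $d=mps$, where $s$ is the part of $d$ composed of primes of $\mathcal Q$, and $p$ is the least prime factor of $d$ in $\mathcal P$. The number $s$ lies in exactly one family $\cS$. The conditions on the pair $(m,p)$ are that $p\in\mathcal P$, that $m$ has no prime factor in $\mathcal Q$, and that $m$ has no prime factor in $\mathcal P$ smaller than $p$. None of them involves $s$.

Let $M$ and $P$ be the powers of $2$ with $m\sim M$ and $p\sim P$. If $d$ contributes to our sum, then
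\begin{align}\label{eq:MPS}
T^{-3}R^2\leq MPS\leq T^3R^2.
\end{align}
Let $\mathcal D$ be the set of all flexible $d$ whose triple $(\cS,M,P)$ satisfies \eqref{eq:MPS}. For these $d$,
\begin{align}\label{eq:sizes}
M=X^{1/2+o(1)},\qquad P=X^{o(1)},\qquad mp\leq R^2/\sqrt z.
\end{align}
The Fourier transform of $\Phi$ has $L^1$-norm $O(\log T)$. By Fourier inversion, it is therefore enough to show that
\begin{align}\label{eq:goal}
\sum_{d\in\mathcal D}\gamma(d)E_d\ll\frac{R^2\LL^3}T
\end{align}
for every completely multiplicative function $\gamma$ with $|\gamma|\leq1$.

\subsection{Removal of skew lattices}
Call an integer $n\in[X^{1/3},R^2/\sqrt z]$ \emph{skew} if $\lambda(\Lambda_n)<\sqrt n/T$. By \eqref{eq:tau}, the number of skew $n\sim N$ is at most
\[\sum_{0<|\ba|\leq\sqrt{2N}/T}\tau(|\ell(\ba)|)\ll\frac{N\LL}{T^2}.\]
Together with Lemmas \ref{lem:lattice}(a) and \ref{lem:short}, this gives
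\[\sum_{n\text{ skew}}\frac1n\ll\frac{\LL^2}{T^2},\qquad\sum_{n\text{ skew}}n_{\Lambda_n}(3R)\ll\frac{R^2\LL^2}{T^2}.\]
So $\ell(\ba)$ has a skew divisor for only $O(R^2\LL^2/T^2)$ points with $0<|\ba|\leq3R$. By the Cauchy--Schwarz inequality and \eqref{eq:tau}, the sum of $\tau(|\ell(\ba)|)$ over these points is $O(R^2\LL^3/T)$. Hence
\[\sum_{\substack{d\leq X\\ d\text{ has a skew divisor}}}\Big(N_d+\frac{R^2}d\Big)\ll\frac{R^2\LL^3}T.\]
In \eqref{eq:goal} we may thus keep only the $d=mps$ for which neither $m$ nor $mp$ is skew. This is again a condition on $(m,p)$ alone. We write $\sum^*$ for a sum over the surviving pairs with $m\sim M$ and $p\sim P$.

\subsection{Change of coordinates}
For $n\in\{m,mp\}$, fix a matrix $G_n$, depending only on $n$, whose columns form a reduced basis of $\Lambda_n$, with $\det G_n=n$. As $n$ is not skew,
\[|G_n|\ll T\sqrt n,\qquad|G_n^{-1}|\ll T/\sqrt n.\]
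Define
\[\ell_m(\bx):=\frac{\ell(G_m\bx)}m,\qquad H_{m,p}:=G_m^{-1}G_{mp}.\]
The linear form $\ell_m$ has coprime coefficients, because $\ell(\Lambda_m)=m\Z$. The matrix $H_{m,p}$ is integral, has determinant $p$, and has norm $O(T^2\sqrt P)$. So it belongs to the set $\mathcal H$ of Proposition \ref{prop:mean}.

Put $\xi=\ell_m\circ H_{m,p}$, so that $\ell(G_{mp}\bx)=m\xi(\bx)$. The form $\xi$ vanishes identically modulo $p$ and is primitive modulo $\Pi$. As $(p,s)=1$, we have
\[N_{mps}=\sum_{\substack{\bx\in\Z^2\\ s\mid\xi(\bx)}}W(G_{mp}\bx/R).\]

We next reduce the number of weights that occur. Round the entries of $G_{mp}$ to the nearest multiples of $T^{-3}\sqrt{MP}$, and call the resulting matrix $A$. For given $M$ and $P$ there are $O(T^{16})$ possibilities for $A$, and
\[AG_{mp}^{-1}=\mathrm{Id}+O(T^{-2}).\]
Let $f_A(\bx)=W(A\bx/R)$. By \eqref{eq:MPS}, this function is supported in $|\bx|\ll T^{5/2}\sqrt S$ and has Lipschitz constant $O(T^{5/2}/\sqrt S)$. It therefore satisfies \eqref{eq:f}. With $D_s$ formed from $f_A$, we have
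\[E_{mps}=D_s(\xi)+O\bigg(T^{-2}\Big(n_{\Lambda_{mps}}(4R)+\frac{R^2}{mps}\Big)\bigg).\]
By \eqref{eq:tau}, these error terms contribute $O(R^2\LL/T^2)$ in total to \eqref{eq:goal}. The remaining contribution of a triple $(\cS,M,P)$ is at most
\begin{align}\label{eq:triple}
\sum_A\ \sideset{}{^*}\sum_{m,p}\big|Z_{f_A}(\ell_m\circ H_{m,p})\big|,
\end{align}
where $A$ runs over the matrices that occur.

\subsection{The determinant argument}
This step adapts \cite[Lemma 5.1 and Proposition 5.2]{Hil}.

\begin{lem}\label{lem:det}
Let $\mathcal C$ be a set of integers $m\sim M$. Let $\nu(H)$ be the number of surviving pairs $(m,p)$ with $m\in\mathcal C$, $p\sim P$ and $H_{m,p}=H$. Then
\[\sum_H\nu(H)^2\ll P\,\#\mathcal C+\LL\,(\#\mathcal C)^2.\]
\end{lem}

\begin{proof}
Suppose that $H_{m,p}=H_{m',p'}=H$. Taking determinants gives $p=p'$. The terms with $m=m'$ contribute $O(P\,\#\mathcal C)$, so let $m\neq m'$. Both $\ell_m$ and $\ell_{m'}$ vanish modulo $p$ on the lattice $H\Z^2$, which has index $p$. Hence $p$ divides the determinant of the coefficients of $\ell_m$ and $\ell_{m'}$. This determinant is $O(X^2)$. If it is non-zero, there are $O(\LL)$ choices for $p$, and the lemma follows.

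If the determinant vanished, we would have $\ell_{m'}=\pm\ell_m$, as both forms have coprime coefficients. Now
\[\ell=\ell_m\circ\operatorname{adj}G_m=\ell_{m'}\circ\operatorname{adj}G_{m'}.\]
So $\ell_m$ would vanish on the columns of $\operatorname{adj}G_m\mp\operatorname{adj}G_{m'}$, which have length $O(T\sqrt M)$. The same identity shows that the coefficient vector of $\ell_m$ has length $\gg q/(T\sqrt M)$. Every non-zero integer zero of $\ell_m$ is at least as long as that vector. Since $q=X^{3/4+o(1)}$ and $T^2M=X^{1/2+o(1)}$, both columns must be zero. Then $G_m=\pm G_{m'}$ and $m=m'$, a contradiction.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:II}}
Fix $(\cS,M,P)$ and $A$. Divide the surviving $m\sim M$ into at most $\Pi^2$ classes $\mathcal C$, according to the reduction of $\ell_m$ modulo $\Pi$. Within a class, we may replace every $\ell_m$ in \eqref{eq:triple} by a single representative $\eta$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:det} and Proposition \ref{prop:mean}, the class contributes
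\[\sum_{H\in\mathcal H}\nu(H)|Z_{f_A}(\eta\circ H)|\ll\big(\sqrt{P\,\#\mathcal C}+\sqrt{\LL}\,\#\mathcal C\big)\,T^{31/2}P\sqrt{\#\cS}.\]
By \eqref{eq:family} and \eqref{eq:sizes}, we have $\sum_{\mathcal C}\sqrt{P\,\#\mathcal C}\leq\Pi\sqrt{PM}\leq M$. We sum over the classes and over $A$, and then use \eqref{eq:MPS} and $\#\cS\geq T^{72}$. This shows that \eqref{eq:triple} is
\[\ll T^{32}MP\sqrt{\#\cS}\leq T^{35}\frac{R^2}S\sqrt{\#\cS}\leq\frac{R^2}T\cdot\frac{\#\cS}S.\]
The families are disjoint, so $\sum_{\cS}\#\cS/S\leq2\sum_{s\leq X}1/s\ll\LL$. There are $O(\LL^2)$ pairs $(M,P)$. This proves \eqref{eq:goal}, and with it Proposition \ref{prop:II}. \qed

\section{Sums over rigid divisors}\label{sec:rigid}

Fix a smooth function $\psi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
\[\psi_0(d):=\psi\bigg(\frac{\log(d/\sqrt X)}{\log y}\bigg).\]
This weight is supported in the window $\sqrt X/y^2\leq d\leq y^2\sqrt X$.

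\begin{prop}\label{prop:rigid}
We have
\[\sum_{d\text{ rigid}}\chi(d)\psi_0(d)N_d\ll R^2\,\frac{\log w}{\log T}.\]
\end{prop}

We view the left-hand side as a sum over pairs $(\ba,d)$, where $d$ is a rigid divisor of $n=\ell(\ba)$ lying in the window. We split it as $\Sigma_1+\Sigma_2+\Sigma_3$, according to the following cases:
\begin{enumerate}
\item $d$ has a prime factor in $(w,z]$;
\item $d$ has no prime factor in $(w,z]$, and $n$ has a prime factor in $(w,T]$;
\item $d$ has no prime factor in $(w,z]$, and $n$ has no prime factor in $(w,T]$.
\end{enumerate}

\subsection{Estimation of the sum $\Sigma_1$}

\begin{lem}\label{lem:S1}
We have $\Sigma_1\ll R^2\LL^{-1/100}(\log\LL)^4$.
\end{lem}

\begin{proof}
If $\omega(n)>10\log\LL$, then $\tau(n)\leq\LL^{-6}\tau(n)^2$. By \eqref{eq:tau}, such $n$ contribute $O(R^2/\LL)$.

For the other pairs, let $t$ be the least prime factor of $d$ in $(w,z]$. Put $d'=d/t$ and $D_0=\sqrt X/y^2$. Then $d'$ is a rigid divisor of $n$ with
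\[D_0/z\leq d'\leq\sqrt X/y.\]
Since $t\geq D_0/d'$, the number $d'$ has no prime factor $p$ with $w<p<D_0/d'$. Let $\mathcal D'$ be the set of rigid integers with these two properties. Each pair $(\ba,d')$ arises at most $\omega(n)\leq10\log\LL$ times. So Proposition \ref{prop:I}(a) gives
\[\Sigma_1\ll\frac{R^2}{\LL}+(\log\LL)\sum_{d'\in\mathcal D'}N_{d'}\ll R^2(\log\LL)\bigg(\frac1{\LL}+\sum_{d'\in\mathcal D'}\frac1{d'}\bigg).\]
On the range $d'\sim D_0/2^{j+1}$, apply Lemma \ref{lem:density} with $U=\max(w,2^j)$. There are $O(\log w)$ ranges with $2^j\leq w$. Hence
\[\sum_{d'\in\mathcal D'}\frac1{d'}\ll\LL^{-1/100}\bigg(\log w+\sum_{1\leq j\leq2\log z}\frac{\log w}j\bigg)\ll\LL^{-1/100}(\log\LL)^3.\qedhere\]
\end{proof}

\subsection{Estimation of the sum $\Sigma_2$}

\begin{lem}\label{lem:S2}
We have $\Sigma_2\ll R^2\LL^{-1/100}(\log\LL)^2$.
\end{lem}

\begin{proof}
Let $t$ be the least prime factor of $n$ in $(w,T]$. It does not divide $d$. So $dt$ is a rigid divisor of $n$, and
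\[y\sqrt X\leq dt\leq Ty^2\sqrt X.\]
The map $(\ba,d)\mapsto(\ba,dt)$ is injective, because $t$ is determined by $\ba$.

Choose a smooth function $\phi$ with values in $[0,1]$ that equals $1$ on this interval and is supported in $[y\sqrt X/2,T^2\sqrt X]$. We can arrange that $x\mapsto\phi(e^x)$ has bounded first and second derivatives. Subtracting the estimate of Proposition \ref{prop:II} from that of Proposition \ref{prop:I}(c), we obtain
\[\sum_{d\text{ rigid}}\phi(d)E_d\ll\frac{R^2}{\LL}.\]
Therefore, by Lemma \ref{lem:density} with $U=w$,
\[|\Sigma_2|\leq\sum_{d\text{ rigid}}\phi(d)N_d\ll R^2\sum_{d\text{ rigid}}\frac{\phi(d)}d+\frac{R^2}{\LL}\ll R^2\LL^{-1/100}\log T.\qedhere\]
\end{proof}

\subsection{Estimation of the sum $\Sigma_3$}
Here we must keep the oscillation of $\chi$, and we need a variant of Hooley's $\Delta$-function \cite{Hoo}. Let $n_0$ be the largest divisor of $n$ composed of primes $p\leq w$, and $n_1$ the largest composed of primes $p>z$. Put
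\[\Delta(n):=\max_{u>0}\#\{d\mid n_1\colon u<d\leq uw\}.\]
Then $\Delta(mn)\leq\tau(m)\Delta(n)$ for all $m,n$. Call an integer \emph{rough} if all of its prime factors exceed $z$.

\begin{lem}\label{lem:Delta}
We have
\[\sum_{\substack{m\leq X\\ m\text{ rough}}}\frac{\Delta(m)}m\ll\frac{\LL}{\log z}=\LL^{0.3}.\]
\end{lem}

\begin{proof}
The sum of $1/m$ over rough $m\leq X$ is $O(\LL^{0.3})$. Also, $\Delta(m)-1$ is at most the number of pairs of divisors of $m$ with $d<d'\leq wd$. Writing $m_1=(d,d')$, $d=m_1m_2$ and $d'=m_1m_3$, we obtain from each pair a factorisation $m=m_1m_2m_3m_4$ with $m_2<m_3\leq wm_2$. In particular $m_3>z$. By the upper bound sieve, there are $O(N/\log z)$ rough integers up to $N$ when $N\geq z$. So the sum of $1/m_3$, for fixed $m_2$, is $O(\log w/\log z)$. The pairs therefore contribute $O(\LL^{0.9}\LL^{-0.7}\log w)$, which is $O(\LL^{0.3})$.
\end{proof}

\begin{lem}\label{lem:S3}
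We have $\Sigma_3\ll R^2\log w/\log T$.
\end{lem}

\begin{proof}
Suppose that $n$ has no prime factor in $(w,T]$. The divisors in question are $d=d_0d_1$, where $d_0$ is an arbitrary divisor of $n_0$ and $d_1$ is a rigid divisor of $n_1$. Only the range
\[\sqrt X/(y^2n_0)\leq d_1\leq y^2\sqrt X\]
contributes. It contains $O((1+\log n_0/\log w)\Delta(n))$ divisors of $n_1$, and this is $O(n_0^{1/\log w}\Delta(n))$. Write $\psi(t)=\int\widehat\psi(x)e^{ixt}\,dx$. For each $d_1$,
\[\bigg|\sum_{d_0\mid n_0}\chi(d_0)\psi_0(d_0d_1)\bigg|\leq\int_{\R}|\widehat\psi(x)|\,\bigg|\sum_{d_0\mid n_0}\chi(d_0)d_0^{ix/\log y}\bigg|\,dx.\]
Consequently
\begin{align}\label{eq:S3}
\Sigma_3\ll\int_{\R}|\widehat\psi(x)|\sum_{0<|\ba|\leq3R}F_x(|\ell(\ba)|)\,dx,
\end{align}
where $F_x=g_x\Delta$ and $g_x$ is the multiplicative function given, for $\nu\geq1$, by
\[g_x(p^\nu)=\begin{cases}
p^{\nu/\log w}\big|\sum_{j=0}^\nu\chi(p^j)p^{ijx/\log y}\big|&\text{if }p\leq w,\ p\nmid q',\\
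p^{\nu/\log w}(\nu+1)&\text{if }p\leq w,\ p\mid q',\\
0&\text{if }w<p\leq T,\\
1&\text{if }p>T.
\end{cases}\]
We have $g_x(mn)\leq g_x(m)g_x(n)$ whenever the prime factors of $(m,n)$ divide $q'$. Moreover $p^{1/\log w}\leq\min(3,p^{1/2000})$ for $p\leq w$. So $F_x$ is admissible.

Since $\chi$ is real, for $p\leq w$ with $p\nmid q'$ we have
\[g_x(p)\leq1+\chi(p)+\min\Big(2,\frac{|x|\log p}{\log y}\Big)+O\Big(\frac{\log p}{\log w}\Big).\]
Here $\sum_{p\leq w}\chi(p)/p\ll1$. Splitting at $p=w^{1/(2+|x|)}$, we also find that
\[\sum_{p\leq w}\frac1p\min\Big(2,\frac{|x|\log p}{\log y}\Big)\leq2\log(2+|x|)+O(1).\]
By \eqref{eq:qprime}, the primes dividing $q'$ change the Euler product by only a bounded factor. Thus
\[\prod_{p\leq w}\sum_{\nu\geq0}\frac{g_x(p^\nu)}{p^\nu}\ll(2+|x|)^2\log w.\]
Using Mertens' theorem for the primes in $(T,z]$ and Lemma \ref{lem:Delta} for the larger primes, we obtain
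\[\sum_{m\leq X}\frac{F_x(m)}m\ll(2+|x|)^2\log w\cdot\frac{\log z}{\log T}\cdot\frac{\LL}{\log z}.\]
We now apply Lemma \ref{lem:NT} in \eqref{eq:S3}. The integral over $x$ converges because $\widehat\psi$ decays rapidly.
\end{proof}

Proposition \ref{prop:rigid} follows from Lemmas \ref{lem:S1}, \ref{lem:S2} and \ref{lem:S3}.

\section{Proof of Theorem \ref{thm:count}}\label{sec:end}

Write $1=\psi_-+\psi_0+\psi_+$ on $(0,\infty)$, where $\psi_-$ is supported in $t\leq\sqrt X/y$ and $\psi_+$ is supported in $t\geq y\sqrt X$. Parts (a) and (b) of Proposition \ref{prop:I} give
\[\sum_d\chi(d)\big(\psi_-(d)+\psi_+(d)\big)N_d=IR^2\sum_d\frac{\chi(d)\psi_-(d)}d+O\Big(\frac{R^2}{\LL}\Big).\]
Propositions \ref{prop:II} and \ref{prop:rigid} give
\[\sum_d\chi(d)\psi_0(d)N_d=IR^2\sum_{d\text{ flexible}}\frac{\chi(d)\psi_0(d)}d+O\Big(R^2\frac{\log w}{\log T}\Big).\]
By Lemma \ref{lem:density}, we may include the rigid $d$ in the last main term at a cost of $O(R^2\LL^{-1/100}\log y)$.

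The function $\psi_-+\psi_0$ equals $1$ up to $y\sqrt X$ and has total variation $O(1)$. Partial summation therefore yields
\[\sum_d\frac{\chi(d)(\psi_-(d)+\psi_0(d))}d=L(1,\chi)+O(X^{-1/2}).\]
Altogether,
\[\sum_d\chi(d)N_d=L(1,\chi)IR^2+O\Big(R^2\frac{\log w}{\log T}\Big).\]
By \eqref{eq:param}, we have $\log w\ll\log V+\log\log q$ and $\log T\gg(\log\log q)^2$. This proves Theorem \ref{thm:count}. \qed

\end{document}
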